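\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\Lap{\mathfrak A}
\newcommand\D{\mathcal D^\infty}
\newcommand\K{\mathcal K}
\newcommand\W{\mathcal W^1}
\newcommand\LL{\mathcal L}
\newcommand\CC{\mathcal C}
\newcommand\R{\mathbb R}
\newcommand\ep{\varepsilon}
\newcommand\loc{\mathrm{loc}}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\supp{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
{\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
{\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}
\newtheorem{rmk}[equation]{Remark.}

\begin{document}
\title[Uniqueness on strip complexes and Euclidean complexes]
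{Uniqueness of the Laplacian and of Brownian motion on strip complexes
and Euclidean complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Laplacian of a complete strip complex, and each of its
powers, is essentially self-adjoint on the compactly supported smooth
functions that satisfy Kirchhoff's condition. This removes the cut-off
hypothesis from a theorem of Bendikov, Saloff-Coste, Salvatori and Woess. We
also confirm their conjecture on the domain of the adjoint, and give a
necessary and sufficient condition in the incomplete case. We then allow
singularities of higher codimension. On a complete admissible Euclidean
complex of any dimension, essential self-adjointness holds if and only if
the link of every face of codimension two has spectral gap at least $1$.
Exact criteria are obtained for powers and for $\LL^p$ as well. Brownian
motion is determined by the same test functions on all these complexes, with
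no condition on completeness or on the spectra of the links.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{A. Two examples}
Divide a half-line into consecutive edges of lengths $1,1/2,1/3,\dots$,
attach an edge of length $1$ at every vertex, and multiply this comb by a
circle. The result is a complete space made of flat cylinders. It is a
\emph{strip complex} in the sense of {\sc Bendikov, Saloff-Coste, Salvatori
and Woess}~\cite{BSSW}. Its Laplacian $\Lap$ acts on a space $\D_c$ of
compactly supported functions that are smooth on each cylinder and obey
Kirchhoff's law where cylinders meet.

The main uniqueness result of \cite{BSSW}, Theorem 7.11, states that
$(\Lap,\D_c)$ is essentially self-adjoint on a complete strip complex which
has a \emph{strip-adapted approximation of $\mathbf 1$}. This requires,
among other things, compactly supported functions $\varrho_n$ with values in
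$[0,1]$ that tend to $1$, have zero normal derivatives at the bifurcations,
and satisfy $|\Lap\varrho_n|\le C$. Our example has no such sequence.
Indeed, the mean of $\varrho_n$ over the circle would change by at most
$C/j^2$ along the $j$-th edge, so it would stay below $1/2$ at all distant
vertices of the half-line, uniformly in $n$.

For a second example, glue five unit squares cyclically around a common
vertex. This space is compact and, away from its vertices, is locally a
strip complex. Nevertheless its Kirchhoff Laplacian has more than one
self-adjoint extension.

These examples raise three questions. Is completeness enough on a strip
complex? Which singularities of higher codimension destroy essential
self-adjointness? When it fails, do the test functions still determine
Brownian motion? Theorems \ref{th-strip}--\ref{th-BM} give the answers.

\subsection*{B. General complexes}
In \cite[Section 8]{BSSW}, the obstacle to the first question is identified
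as the inclusion $\Dom(\Lap^*)\subset\W_\loc$, which is left as a
conjecture. We prove it, show that completeness is enough, and characterize
essential self-adjointness for all strip complexes. For Euclidean
complexes, we show that only the faces of codimension two matter. Finally,
the uniqueness of the Feller extension is obtained in
\cite[Theorem 7.6]{BSSW} from completeness and uniform local doubling and
Poincar\'e inequalities. We prove it without any of these hypotheses.

Several earlier works are close to ours. First, completeness is known to
suffice on manifolds, see {\sc Chernoff}~\cite{Ch} and
{\sc Strichartz}~\cite{Str}, and on metric graphs, see
\cite[Remark 7.17]{BSSW} and {\sc Haeseler}~\cite{Ha}. Our use of the wave
equation comes from \cite{Ch} and from {\sc Cheeger, Gromov and
Taylor}~\cite{CGT}; compare also {\sc G\"uneysu and Post}~\cite{GP}.
{\sc Hou and Saloff-Coste}~\cite{HS} prove time regularity for solutions of
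the heat equation that already have locally finite energy.
{\sc Marconi}~\cite{Ma} proves smoothness and well-posedness of the
martingale problem on compact open books with smooth binding.

Second, Brownian motion on polyhedra has been constructed by {\sc Brin and
Kifer}~\cite{BK} and, through Dirichlet forms, by {\sc Eells and
Fuglede}~\cite{EF} and {\sc Pivarski and Saloff-Coste}~\cite{PSC}. In
dimension two, the singular functions at a vertex are classical; see
{\sc Grisvard}~\cite{Gr} and {\sc Nicaise}~\cite{Ni}. Eigenvalues of links
and a Bochner formula are used for harmonic maps from $2$-complexes by
{\sc Daskalopoulos and Mese}~\cite{DM1}, \cite{DM2}. Our passage from
codimension two to higher codimension is a form of Lichnerowicz's argument.
It has relatives in {\sc Mondello}~\cite{Mo}, for stratified spaces, and in
the combinatorial work of {\sc Garland}~\cite{Ga} and
{\sc Oppenheim}~\cite{Op}. We know of no earlier criterion for essential
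self-adjointness on branching Euclidean complexes of arbitrary dimension.

Section \ref{results} fixes the setting and states the theorems. In Section
\ref{weyl} we introduce a larger space $\K_c$ of test functions, defined by
the Dirichlet form alone, and prove a Weyl lemma for it. Section
\ref{strips} shows that $\K_c=\D_c$ on a strip complex. Section \ref{eucl}
determines when $\D_c$ is dense in $\K_c$ on a Euclidean complex. Brownian
motion is treated in Section \ref{BM}. Section \ref{examples} contains
examples, one of which shows that the criterion on links fails for curved
cells with corners.

\section{The complexes and the main results}\label{results}

\subsection*{A. Strip complexes}
Let $\Gamma^1$ be a connected, locally finite metric graph without loops,
with arc length $s$. Let $(M,g_M)$ be a connected Riemannian manifold
without boundary, of dimension $n\ge0$. Let $\phi,\psi$ be smooth and
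positive on each closed edge; they may jump at vertices. The \emph{strip
complex} $X=\Gamma^1\times M$ has dimension $N=n+1$, metric
$\phi\,(ds^2+g_M)$ and measure $d\mu=d\mu_\Gamma\,dx$, where
$$
a=\psi\,\phi^{(n-1)/2},\qquad d\mu_\Gamma=\phi\,a\,ds .
$$
Its \emph{cells} are the closed strips $e\times M$, and its \emph{walls} are
the bifurcation manifolds $\{v\}\times M$. On each cell we put
$$
\Lap f=\phi^{-1}\bigl[a^{-1}\partial_s(a\,\partial_sf)+\Delta_Mf\bigr].
$$
\emph{Kirchhoff's condition} at $v$ is
$\sum_{e\ni v}a_e(v)\,\partial_sf_e(v,\cdot)=0$. Here the subscript $e$
denotes restriction, and $s$ increases away from $v$. For continuous $\phi$
this is the bifurcation condition of \cite{BSSW}. In general it contains the
factor $\phi_e(v)^{n/2}$ that Green's formula requires.

\subsection*{B. Euclidean complexes}
A \emph{Euclidean complex} $X$ is a connected, locally finite complex of
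compact convex Euclidean polytopes, glued isometrically along faces, in
which each face lies in a polytope of dimension $N$. The faces of dimensions
$N$ and $N-1$ are the \emph{cells} and the \emph{walls}. We always assume
that $X$ is \emph{admissible}: two cells that contain a face $\sigma$ can be
joined by a chain of cells in which consecutive ones share a wall containing
$\sigma$.

On a cell $P$, the measure $\mu$ is Lebesgue measure times a constant
$\psi_P>0$, and $\Lap$ is the Euclidean Laplacian. Kirchhoff's condition on
a wall $W$ is $\sum_{P\supset W}\psi_P\,\partial_{\mathsf n}f_P=0$, where
$\mathsf n$ is the outward normal of $P$.

Let $\sigma$ be a face of codimension $k\ge2$. Its normal cone $C_\sigma$
has polar coordinates $(r,\theta)$, with $\theta$ in the \emph{link}
$L_\sigma$. The link is a finite spherical complex of dimension $k-1$,
weighted by the $\psi_P$. For $k=2$ it is a metric graph whose edge lengths
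are the dihedral angles at $\sigma$. The Laplacian of $L_\sigma$ is defined
by the Dirichlet integral on the cell-wise $W^{1,2}$ functions with matching
traces. By Rellich's theorem and admissibility it has discrete spectrum
$0=\lambda_0<\lambda_1(\sigma)\le\cdots$.

\begin{dfn}
A \emph{harmonic} of degree $\gamma\ge0$ on $C_\sigma$ is a function
$Y=r^\gamma\varphi(\theta)$, where $\varphi$ is an eigenfunction of the link
with eigenvalue $\gamma(\gamma+k-2)$. It is \emph{polynomial} if it is a
polynomial on each cell of $C_\sigma$. We write
$\gamma^*(\sigma)\in(0,\infty]$ for the least degree of a harmonic that is
not polynomial.
\end{dfn}

\subsection*{C. Test functions and the heat semigroup}
Let $X$ be of either kind, with path distance $\rho$, and let
$\Omega\subset X$ be open. Functions are real valued. As in
\cite[Definition 7.1]{BSSW}, $\D(\Omega)$ consists of the functions $f$ that
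are smooth on each closed cell within $\Omega$ and for which every
$\Lap^jf$, $j\ge0$, is continuous and satisfies Kirchhoff's condition. A
subscript $c$ means compact support. We omit $\Omega$ when it is $X$.

Let $\W_\loc(\Omega)$ be the space of functions that are locally $W^{1,2}$
on each closed cell within $\Omega$, with matching traces on the walls. Put
$\mathcal E(f,g)=\int\nabla f\cdot\nabla g\,d\mu$, and let $\W_0(\Omega)$ be
the closure of $\W_c(\Omega)$ for the norm
$(\|f\|_2^2+\mathcal E(f,f))^{1/2}$. Lipschitz functions with compact
support are dense in it. For strip complexes see the proof of
\cite[Theorem 3.28]{BSSW}. The Euclidean case reduces to that one by
truncation and logarithmic cut-off at the faces of codimension two.

Thus $(\mathcal E,\W_0)$ is a strictly local regular Dirichlet form. We
denote its generator by $\Delta$, its semigroup by $H_t$, its heat kernel by
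$h$, and the generator of $H_t$ on $\LL^p=\LL^p(X,\mu)$ by $\Delta^{(p)}$.
By Green's formula, $\Delta$ extends $(\Lap,\D_c)$. Hence $(\Lap^m,\D_c)$ is
essentially self-adjoint exactly when $\D_c$ is a core for $\Delta^m$.

\subsection*{D. Statement of the results}

\begin{thm}\label{th-strip}
Let $X$ be a strip complex.
\begin{enumerate}
\item[(a)] Every $u\in\Dom(\Lap^*)$ agrees on each compact set with an
element of $\Dom(\Delta)$. In particular, $\Dom(\Lap^*)\subset\W_\loc$.
\item[(b)] If $X$ is complete, then $(\Lap^m,\D_c)$ is essentially
self-adjoint for every $m\ge1$, and $\D_c$ is a core for $\Delta^{(p)}$ for
every $p\in(1,\infty)$.
\end{enumerate}
\end{thm}

For the incomplete case, consider on $\Gamma^1$ the operators
$$
\Lap_\lambda w=\phi^{-1}\bigl[a^{-1}(aw')'-\lambda w\bigr].
$$
Let $\Lambda$ be the set of $\lambda\ge0$ for which $\Lap_\lambda w=w$ has a
non-zero continuous solution in $\LL^2(\mu_\Gamma)$ satisfying Kirchhoff's
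condition. Let $\mathsf P$ be the spectral measure of the Friedrichs
extension of $-\Delta_M$.

\begin{thm}\label{th-iff}
On any strip complex, $\Lambda$ is a Borel set, and $(\Lap,\D_c)$ is
essentially self-adjoint if and only if $(\Delta_M,\CC_c^\infty(M))$ is
essentially self-adjoint and $\mathsf P(\Lambda)=0$.
\end{thm}

\begin{thm}\label{th-eucl}
Let $X$ be a complete Euclidean complex.
\begin{enumerate}
\item[(a)] $(\Lap,\D_c)$ is essentially self-adjoint if and only if
$$
\lambda_1(\sigma)\ge1\quad\text{for every face $\sigma$ of codimension two.}
$$
\item[(b)] For $m\ge1$, $(\Lap^m,\D_c)$ is essentially self-adjoint if and
only if $\gamma^*(\sigma)\ge2m-k/2$ for every face $\sigma$ of codimension
$k\ge2$.
\item[(c)] For $1<p<\infty$, $\D_c$ is a core for $\Delta^{(p)}$ if and only
if $\gamma^*(\sigma)\ge2-k/p$ for every face $\sigma$ of codimension
$k\ge2$.
\end{enumerate}
\end{thm}

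Let $(Z_t)$ be a process with continuous paths in the one-point
compactification $X\cup\{\infty\}$, absorbed at $\infty$. It \emph{solves
the martingale problem} if $f(Z_t)-\int_0^t\Lap f(Z_s)\,ds$ is a martingale
for each $f\in\D_c$, all functions being $0$ at $\infty$. The diffusion of
$(\mathcal E,\W_0)$ is such a process. A \emph{Feller semigroup} is a
strongly continuous semigroup of positive contractions on $\CC_0(X)$.

\begin{thm}\label{th-BM}
Let $X$ be any strip complex or Euclidean complex, complete or not.
\begin{enumerate}
\item[(a)] Every solution of the martingale problem, whatever its initial
law, is a Markov process with transition density $h$.
\item[(b)] A Feller semigroup whose generator extends $(\Lap,\D_c)$
coincides with $H_t$.
\item[(c)] $\D_c$ is a core for $\Delta^{(1)}$ if and only if
$H_t\mathbf 1=\mathbf 1$.
\end{enumerate}
\end{thm}

\section{A Weyl lemma}\label{weyl}

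In this section $X$ is a complex of either kind.

\subsection*{A. Known facts and the space $\K$}
Volume doubling and the Poincar\'e inequality hold for small balls centred
in any compact set; see \cite[Theorem 4.1]{BSSW}, \cite{EF} and \cite{PSC}.
By {\sc Sturm}~\cite{St3}, the local parabolic Harnack inequality follows,
and weak solutions of the heat equation are continuous. We use two standard
consequences.
\begin{enumerate}
\item[(H1)] For $g\in\LL^2$ the function $H_tg(\xi)$ is continuous in
$(t,\xi)$, $t>0$. For $K$ compact, $h(t,\xi,\xi)\le C_Kt^{-N/2}$ when
$\xi\in K$ and $t\le1$.
\item[(H2)] If $g\in\LL^2\cap\LL^\infty$ is continuous in an open set $U$,
then $H_tg\to g$ locally uniformly in $U$ as $t\to0$.
\end{enumerate}
For (H2), uniform approximation reduces to the case where $g$ is constant
near a given point. There $H_tg$, continued by that constant for $t\le0$, is
a weak solution.

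We also use finite propagation speed.
\begin{enumerate}
\item[(H3)] For $g\in\LL^2$, the function $\cos(s\sqrt{-\Delta})g$ is
supported within distance $|s|$ of $\supp g$.
\end{enumerate}
By {\sc Coulhon and Sikora}~\cite[Theorem 3.4]{CS}, this is equivalent to
the Davies--Gaffney estimate
$|\langle H_tf,g\rangle|\le e^{-\rho(\supp f,\supp g)^2/4t}\|f\|_2\|g\|_2$.
That estimate holds because truncated distance functions multiply $\W_0$ and
have gradient at most $1$. Completeness is not needed.

Fix an integer $m_0>N/4$. Write $(1-\Delta)^{-m_0}$ as a multiple of
$\int_0^\infty t^{m_0-1}e^{-t}H_t\,dt$. Then (H1) shows that each
$f\in\Dom(\Delta^{m_0})$ is continuous, with
\begin{equation}\label{sob}
\sup_K|f|\le C_K\,\|(1-\Delta)^{m_0}f\|_2\qquad(K\text{ compact}).
\end{equation}

We say that $\Delta f=g$ \emph{weakly} in $\Omega$ if $f\in\W_\loc(\Omega)$,
$g\in\LL^2_\loc(\Omega)$ and $\mathcal E(f,v)=-\int gv\,d\mu$ for all
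$v\in\W_c(\Omega)$.

\begin{dfn}
$\K(\Omega)$ is the space of functions $f$ for which all the iterated weak
Laplacians $\Delta^jf$ exist in $\Omega$.
\end{dfn}

By Caccioppoli's inequality, $\K(\Omega)$ is a Fr\'echet space for the
seminorms $\|\Delta^jf\|_{\LL^2(K)}$, with $K\subset\Omega$ compact. The
space $\K_c$ consists of the compactly supported elements of
$\Dom(\Delta^\infty)=\bigcap_j\Dom(\Delta^j)$. Green's formula, together
with admissibility for continuity at the lower faces, gives
\begin{equation}\label{DK}
\D(\Omega)=\{f\in\K(\Omega): f\text{ is smooth on each closed cell}\}.
\end{equation}

\subsection*{B. Smoothing with compact support}
Fix an even $\zeta\in\CC_c^\infty(-1,1)$ equal to $1$ near $0$. With
$p_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$, set
$$
J_{t,\delta}=\int_\R\zeta(s/\delta)\,p_t(s)\cos(s\sqrt{-\Delta})\,ds .
$$
Without the factor $\zeta$ this is $H_t$. Integration by parts therefore
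gives, for each $j\ge0$,
\begin{equation}\label{HJ}
\|\Delta^j(H_t-J_{t,\delta})\|_{2\to2}\le
\int_\R\bigl|\partial_s^{2j}\bigl[(1-\zeta(s/\delta))p_t(s)\bigr]\bigr|\,ds .
\end{equation}
The right side tends to $0$ when $t\to0$ with $\delta$ fixed, and when
$\delta\to\infty$ with $t$ fixed.

\begin{lem}\label{lem-moll}
\begin{enumerate}
\item[(a)] Let $g\in\LL^2$ have compact support in $\Omega$, and let
$\delta$ be small. The functions $J_{t,\delta}g$ lie in $\K_c(\Omega)$ and
are supported in a fixed compact set. As $t\to0$,
$\Delta^j(J_{t,\delta}g-H_tg)\to0$ locally uniformly for each $j$. If $g$ is
continuous, then $J_{t,\delta}g\to g$ uniformly.
\item[(b)] Let $u\in\Dom(\Delta^\infty)$, let $K$ be compact and let
$\ep>0$. There is $f\in\K_c$ with $|f-u|+|\Delta f-\Delta u|<\ep$ on $K$. If
$u\in\CC_0(X)$, we can also have $|f-u|<\ep$ on $X$.
\item[(c)] If $X$ is complete, then $\K_c$ is a core for every $\Delta^m$.
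\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from (H3), \eqref{HJ}, \eqref{sob} and (H2).

For (b), take $\chi\in\CC_c(X)$ with $0\le\chi\le1$ and $\chi=1$ near $K$.
If $u\in\CC_0(X)$, arrange also that $|(1-\chi)u|<\ep/2$. Put
$f=J_{t,\delta}(\chi u)$ with $\delta$ small. By (a), $f\to\chi u$ uniformly
as $t\to0$. Near $K$ we have $f=J_{t,\delta}u$ by (H3), and
$J_{t,\delta}u\to u$ in every $\Dom(\Delta^j)$. Now use \eqref{sob}.

For (c), note that $(1-\Delta)^mH_1$ is bounded and has dense range. So the
functions $H_1g$, with $g\in\LL^2$ of compact support, form a core for
$\Delta^m$. Closed bounded sets are compact by the Hopf--Rinow theorem,
whence $J_{1,\delta}g\in\K_c$ for every $\delta$. Let $\delta\to\infty$ in
\eqref{HJ}.
\end{proof}

\subsection*{C. Very weak solutions}

\begin{pro}\label{pro-weyl}
Let $\alpha>0$ and $g\in\LL^2_\loc(\Omega)$. Let $\nu$ be a signed Radon
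measure on $\Omega$ such that
$$
\int(\alpha-\Delta)f\,d\nu=\int fg\,d\mu\qquad\text{for all }f\in\K_c(\Omega).
$$
Let $U\Subset\Omega$ be open, and let $K\subset\Omega$ be a compact
neighbourhood of $\overline U$. Then there is $u\in\Dom(\Delta)$ with
$\nu=u\mu$ and $(\alpha-\Delta)u=g$ in $U$. If $g=0$, then $u$ can be taken
continuous, and $\sup_U|u|\le C(U,K,\alpha)\,|\nu|(K)$.
\end{pro}

\begin{proof}
Take $\delta$ so small that the closed $\delta$-neighbourhood of $U$ lies in
$K$. Choose $b\in\CC_c^\infty(0,\delta)$ with
$\int b(s)\cosh(\sqrt\alpha\,s)\,ds=1$, and put
$$
F(\tau)=\int b(s)\cos(s\tau)\,ds,\qquad
G(\tau)=\frac{1-F(\tau)}{\alpha+\tau^2}.
$$
Write $F,G$ also for these functions of $\sqrt{-\Delta}$. Since
$$
\frac{\cosh(\sqrt\alpha\,s)-\cos(s\tau)}{\alpha+\tau^2}
=\int_0^s\frac{\sinh\bigl(\sqrt\alpha\,(s-s')\bigr)}{\sqrt\alpha}
\cos(s'\tau)\,ds',
$$
(H3) shows that both operators map $\K_c(U)$ to elements of $\K_c$ supported
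in $K$. For $f\in\K_c(U)$ we have $f=Ff+(\alpha-\Delta)Gf$, and so
$$
\int f\,d\nu=\int_KFf\,d\nu+\int_Kg\,Gf\,d\mu .
$$
The function $F$ decreases rapidly, and $|G(\tau)|\le C(1+\tau^2)^{-1}$. By
\eqref{sob}, for each $j$,
$$
\Bigl|\int f\,d\nu\Bigr|\le C_j\,|\nu|(K)\,\|(1-\Delta)^{-j}f\|_2
+C\,\|g\|_{\LL^2(K)}\,\|(1-\Delta)^{-1}f\|_2 .
$$
Take $j=1$ in general, and $j=m_0$ if $g=0$. The Riesz theorem gives
$w\in\LL^2$ with $\int f\,d\nu=\langle(1-\Delta)^{-j}f,w\rangle$ on
$\K_c(U)$. Put $u=(1-\Delta)^{-j}w$. Lemma \ref{lem-moll}(a) shows first
that $\nu=u\mu$ in $U$, and then that $(\alpha-\Delta)u=g$ there. If $g=0$,
then $\|w\|_2\le C|\nu|(K)$, and \eqref{sob} gives the last assertion.
\end{proof}

Let $R_\alpha=\int_0^\infty e^{-\alpha t}H_t\,dt$. We write $H^U_t$ and
$R^U_\alpha$ for the semigroup and resolvent of $(\mathcal E,\W_0(U))$. They
increase to $H_t$ and $R_\alpha$ as $U\uparrow X$.

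\begin{pro}\label{pro-core}
Let $1\le p<\infty$ and $1/p+1/q=1$. Then $\K_c$ is a core for
$\Delta^{(p)}$ if and only if $\Delta u=u$ has no non-zero weak solution in
$\LL^q$. For $p>1$ this holds whenever $X$ is complete. For $p=1$ it holds
if and only if $H_t\mathbf 1=\mathbf 1$.
\end{pro}

\begin{proof}
For $f\in\K_c$ we have $H_tf-f=\int_0^tH_s\Delta f\,ds$ with
$\Delta f\in\CC_c(X)$, so $f\in\Dom(\Delta^{(p)})$. The space $\K_c$ is a
core exactly when $(1-\Delta)\K_c$ is dense in $\LL^p$. The first assertion
now follows from Proposition \ref{pro-weyl}, which also shows that the
solutions $u$ are continuous.

For $p>1$ we use Yau's argument; compare \cite{St1}. Put
$\beta(u)=u(u^2+\ep)^{q/2-1}$ and $c=\min\{1,q-1\}$. Then
$\beta^2/\beta'\le u\beta/c$. Test the equation with $\chi^2\beta(u)$, where
$\chi$ is Lipschitz with compact support, and let $\ep\to0$. This yields
$$
c\int\chi^2|u|^q\,d\mu\le\int|\nabla\chi|^2|u|^q\,d\mu .
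$$
On a complete space we can let $\chi\to1$ with $\sup|\nabla\chi|\to0$. Hence
$u=0$.

Let $p=1$. If $\K_c$ is a core, then $\int\Delta^{(1)}f\,d\mu=0$ on
$\Dom(\Delta^{(1)})$, so $H_t\mathbf 1=\mathbf 1$. Conversely, let $u$ be a
solution with $|u|\le1$, and let $U\Subset X$. The function
$v=u-1+R^U_1\mathbf 1$ solves $\Delta v=v$ in $U$. Since
$v^+\le R_1^U\mathbf 1$, we have $v^+\in\W_0(U)$, and testing with $v^+$
gives $v\le0$. Thus $u\le1-R_1\mathbf 1$, which is $0$ if
$H_t\mathbf 1=\mathbf 1$. The same applies to $-u$.
\end{proof}

\section{Essential self-adjointness on strip complexes}\label{strips}

\subsection*{A. Smoothness and the complete case}
The next result is proved by Nirenberg's difference quotients. Compare
\cite[Section 5]{BSSW} and \cite{Ma}.

\begin{pro}\label{pro-reg}
On a strip complex, $\K(\Omega)=\D(\Omega)$ for every open set $\Omega$.
\end{pro}

\begin{proof}
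By \eqref{DK} and interior regularity, only smoothness up to a wall is in
question. Near a point of a wall, identify all adjacent strips with
$S=[0,l)\times U$, where $U\subset\R^n$ is a chart. We claim that if
$\Delta f=g$ weakly and all $g_e$ lie in $W^{j,2}_\loc(S)$, then all $f_e$
lie in $W^{j+2,2}_\loc(S)$. Applied repeatedly to the $\Delta^if$, this and
Sobolev's embedding prove the proposition.

In coordinates the equation has the form
\begin{equation}\label{div}
\sum_e\int_SA_e\nabla f_e\cdot\nabla w_e
=\sum_e\int_S\bigl(b_ew_e+B_e\cdot\nabla w_e\bigr)
\end{equation}
for all compactly supported $w$ with matching traces. Here $A_e$ is smooth
and positive definite, $b_e$ is a smooth multiple of $g_e$, and $B_e=0$.

A difference quotient $D_\tau$ in an $x$-direction preserves the matching of
traces. We may therefore take $w=D_{-\tau}(\chi^2D_\tau f)$, with the same
cut-off $\chi$ on all strips. Ellipticity then bounds
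$\|\chi\nabla D_\tau f\|_2$ uniformly in $\tau$, provided that $b_e$, $B_e$
and $\partial_xB_e$ are locally square integrable. So
$\partial_xf\in\W_\loc$ for every such equation.

If $|\kappa|\le j$ and the $x$-derivatives of $f$ up to order $|\kappa|$ lie
in $\W_\loc$, then $\partial^\kappa_xf$ satisfies \eqref{div} with data
$\partial_x^\kappa b_e$ and
$A_e\nabla\partial_x^\kappa f_e-\partial_x^\kappa(A_e\nabla f_e)$. These
data meet the same conditions. By induction, $\partial_x^\kappa f\in\W_\loc$
for $|\kappa|\le j+1$. The remaining derivatives of order at most $j+2$ are
obtained from
$$
\partial_s^2f_e=\phi\,g_e-(a'/a)\,\partial_sf_e-\Delta_Mf_e
$$
by induction on the number of $s$-derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-strip}]
We now know that $\D_c=\K_c$. For (a), apply Proposition \ref{pro-weyl} with
$\alpha=1$, $\nu=u\mu$ and $g=u-\Lap^*u$. Part (b) is Lemma
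\ref{lem-moll}(c) together with Proposition \ref{pro-core}.
\end{proof}

\begin{rmk}
We have not multiplied elements of $\D$ by cut-offs that are independent of
$s$ near the walls, as is done in \cite[Remark 7.10(b)]{BSSW}. Such a
cut-off $\chi$ need not itself lie in $\D$, since
$\Lap\chi=\phi^{-1}\Delta_M\chi$ can violate Kirchhoff's condition when
$\phi$ is not constant. The operators $J_{t,\delta}$ avoid this difficulty.
\end{rmk}

\subsection*{B. The general case}
The equation that defines $\Lambda$ has the weak form
\begin{equation}\label{ode}
\int(w'\omega'+\lambda w\omega)\,a\,ds+\int w\omega\,d\mu_\Gamma=0
\qquad\text{for all }\omega\in\W_c(\Gamma^1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th-iff}]
\emph{Step 1: measurability.} Exhaust $\Gamma^1$ by compact sets $K_j$.
Consider the pairs $(\lambda,w)$ that satisfy \eqref{ode} and
$$
0\le\lambda\le j,\qquad\|w\|_2\le j,\qquad\max_{K_j}|w|\ge1 .
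$$
By Caccioppoli's inequality these $w$ have locally uniformly bounded energy.
By the Arzel\`a--Ascoli theorem, the pairs form a compact subset of
$\R\times\CC(\Gamma^1)$. Its projection $\Lambda_j$ is compact, and
$\Lambda=\bigcup_j\Lambda_j$. A continuous surjection between compact metric
spaces has a Borel section, so we can choose $w=w_\lambda$ as a Borel
function of $\lambda\in\Lambda_j$.

By the spectral theorem, there is a unitary map $\beta\mapsto\hat\beta$ from
$\LL^2(M)$ onto some $\LL^2(dz)$ that turns the Friedrichs extension of
$-\Delta_M$ into multiplication by a function $\lambda(z)$. We apply it in
the $M$-variable to functions on $X$.

\emph{Step 2: sufficiency.} Assume the two conditions, and let $u\in\LL^2$
solve $\Delta u=u$ weakly. View $\Gamma^1$ as a strip complex over a point,
with data $\phi$ and $\psi\phi^{n/2}$; its Laplacian is $\Lap_0$. For
$\omega\in\D_c(\Gamma^1)$ and $\beta\in\CC_c^\infty(M)$, Green's formula
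gives
$$
\bigl\langle u,\;(\omega-\Lap_0\omega)\otimes\beta
-\phi^{-1}\omega\otimes\Delta_M\beta\bigr\rangle=0 .
$$
Since $\Delta_M$ is essentially self-adjoint, this extends to all $\beta$ in
the Friedrichs domain. Hence
$\int\hat u(\cdot,z)\,(1-\Lap_{\lambda(z)})\omega\,d\mu_\Gamma=0$ for almost
every $z$. The space $\D_c(\Gamma^1)$ is separable for the norm
$\|\omega\|_2+\|\Lap_0\omega\|_2+\|\omega/\phi\|_2$, so one null set serves
for all $\omega$.

Proposition \ref{pro-weyl} on $\Gamma^1$, with
$g=-\lambda(z)\hat u(\cdot,z)/\phi$, shows that $\hat u(\cdot,z)$ solves
\eqref{ode} with $\lambda=\lambda(z)$. As $\lambda(z)\notin\Lambda$ almost
everywhere, $u=0$. By Propositions \ref{pro-core} and \ref{pro-reg}, $\D_c$
is a core for $\Delta$.

\emph{Step 3: necessity.} Assume that $\D_c$ is a core. If
$\mathsf P(\Lambda_j)\ne0$, take $0\ne b\in\LL^2(dz)$ vanishing where
$\lambda(z)\notin\Lambda_j$, and define
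$\hat u(s,z)=w_{\lambda(z)}(s)\,b(z)$. Then $0\ne u\in\LL^2$. Both
$\partial_su$ and $\sqrt{-\Delta_M}\,u$ are square integrable over each
$K_i\times M$, so $u\in\W_\loc$. For $f\in\D_c$, use \eqref{ode} with
$\omega=\hat f(\cdot,z)$, multiply by $b(z)$ and integrate. We get
$\langle u,(1-\Lap)f\rangle=0$, a contradiction. Thus
$\mathsf P(\Lambda)=0$.

Next, take a smooth $\omega$ supported inside an edge, with
$\int\omega^2a\,ds=1$. The operator $Tf=\int f(s,\cdot)\,\omega\,a\,ds$ maps
$\D_c$ into $\CC_c^\infty(M)$, and
$$
\Delta_MTf=\int(\omega\,\Lap f-f\,\Lap_0\omega)\,d\mu_\Gamma .
$$
So $T$ is continuous for the graph norms. If $\beta$ is in the Friedrichs
domain, then $\omega\otimes\beta\in\Dom(\Delta)$ is a graph limit of
functions $f_n\in\D_c$. Then $Tf_n\to\beta$ in the graph norm of $\Delta_M$.
Hence $\CC_c^\infty(M)$ is a core.
\end{proof}

\section{Essential self-adjointness on Euclidean complexes}\label{eucl}

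\subsection*{A. Expansion near a face}
A point in the relative interior of a face $\sigma$ of codimension $k$ has
neighbourhoods
$$
Q=(-R,R)^{N-k}\times\{r<R\}\subset\R^{N-k}\times C_\sigma ,
$$
with coordinates $(y,r,\theta)$. We call them \emph{boxes} at $\sigma$. For
$k=1$ the cone is a union of half-lines, and for $k=0$ it is a point.

\begin{lem}\label{lem-mult}
If $\chi$ is smooth, then multiplication by $\chi(y,r^2)$ is a continuous
operator on $\K(Q)$. Every $f\in\K_c(\Omega)$ is a finite sum of elements of
spaces $\K_c(Q_i)$, with boxes $Q_i\subset\Omega$.
\end{lem}

\begin{proof}
Translations in $y$ commute with $\Delta$, and dilations of $(y,r)$ commute
with it up to a constant factor. Let $f\in\K(Q)$, and form its difference
quotients along one of these flows. Since all $\Delta^jf$ lie in $\W_\loc$,
the quotients and all their iterated Laplacians converge in $\LL^2_\loc$.
Hence $\partial_{y_i}$ and $y\cdot\partial_y+r\partial_r$ preserve $\K(Q)$.

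Let $\mathcal M$ be the span of the products $\chi(y,r^2)f$ with
$f\in\K(Q)$. The vector field $\nabla\chi$ is tangent to the walls. It is a
combination of the fields just mentioned, with coefficients smooth in
$(y,r^2)$, and $\Lap\chi$ is smooth in $(y,r^2)$ as well. Thus, weakly,
$$
\Delta(\chi f)=\chi\,\Delta f+2\nabla\chi\cdot\nabla f+f\,\Lap\chi
\in\mathcal M .
$$
It follows that $\mathcal M\subset\K(Q)$. Continuity comes from the closed
graph theorem.

For the last assertion, take such functions $\chi_i$, compactly supported in
$Q_i$, so that finitely many of the sets $\{\chi_i=1\}$ cover $\supp f$.
Then $f=\sum_i\chi_i\prod_{j<i}(1-\chi_j)f$.
\end{proof}

Let $k\ge2$. A harmonic $Y$ lies in $\W_\loc(Q)$, and integration in polar
coordinates against Lipschitz test functions shows that $\Delta Y=0$ weakly.
We call $\chi(y,r^2)Y$ an \emph{elementary function} if $\chi$ is smooth and
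$\chi(y,r^2)$ has compact support in $Q$. Elementary functions lie in
$\K_c(Q)$; in particular, harmonics are continuous. If $Y$ is polynomial,
they lie in $\D_c(Q)$ by \eqref{DK}. If $Y$ has degree $\gamma$ and $t=r^2$,
then
\begin{equation}\label{elem}
\Delta\bigl(\chi(y,t)Y\bigr)
=Y\,\bigl[\Delta_y+4t\,\partial_t^2+(2k+4\gamma)\,\partial_t\bigr]\chi .
\end{equation}

\begin{lem}\label{lem-exp}
For $f\in\K_c(Q)$ there are finite sums $f_n$ of elementary functions,
supported in a fixed compact subset of $Q$, such that
$\Delta^jf_n\to\Delta^jf$ uniformly for every $j$.
\end{lem}

\begin{proof}
Sine series in $y$, eigenfunctions of the link and Fourier--Bessel series in
$r$ give an orthogonal basis of $\LL^2(Q)$ of the form
$$
e=S(y)\,r^{1-k/2}\,\mathrm J_{\gamma+k/2-1}(cr)\,\varphi(\theta).
$$
Each $e$ is the product of the harmonic $r^\gamma\varphi$ and a smooth
function of $(y,r^2)$. So $e\in\K(Q)$, and by Bessel's equation $\Delta e$
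is a multiple of $e$. As $f$ has compact support,
$\langle\Delta^jf,e\rangle=\langle f,\Delta^je\rangle$. Hence $\Delta^j$
maps the partial sums of $f$ to those of $\Delta^jf$, and the partial sums
converge to $f$ in $\K(Q)$. Multiply them by a cut-off $\chi(y,r^2)$ equal
to $1$ on $\supp f$, and apply Lemma \ref{lem-mult} and \eqref{sob}.
\end{proof}

\begin{pro}\label{pro-remove}
Let $\nu_0,\dots,\nu_m$ be signed Radon measures on $\Omega$, and suppose
that $\Phi(f)=\sum_j\int\Delta^jf\,d\nu_j$ vanishes on $\D_c(\Omega)$.
Suppose also that
\begin{equation}\label{tube}
|\nu_j|\bigl(K\cap\{r\le\ep\}\bigr)=o\bigl(\ep^{2j-\gamma^*(\sigma)}\bigr)
\qquad(\ep\to0,\ 1\le j\le m)
\end{equation}
whenever $K$ is a compact subset of a box in $\Omega$ at a face $\sigma$ of
codimension at least $2$ with $\gamma^*(\sigma)<\infty$. Then $\Phi$
vanishes on $\K_c(\Omega)$.
\end{pro}

\begin{proof}
Let $\Omega_k$ be $\Omega$ minus the faces of codimension greater than $k$.
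The set $\Omega_1$ is locally a strip complex, so
$\K_c(\Omega_1)\subset\D_c(\Omega)$ by Proposition \ref{pro-reg}.

Let $k\ge2$ and assume that $\Phi=0$ on $\K_c(\Omega_{k-1})$. By the two
lemmas, to pass to $\Omega_k$ it suffices to treat an elementary function
$f=\chi Y$ in a box at a face $\sigma$ of codimension $k$. If $Y$ is
polynomial, then $\Phi(f)=0$. Otherwise $Y$ has degree
$\gamma\ge\gamma^*(\sigma)>0$. Put $f_\ep=\zeta(r^2/\ep^2)f$. Then
$f-f_\ep\in\K_c(\Omega_{k-1})$, so $\Phi(f)=\Phi(f_\ep)$. The function
$f_\ep$ is supported in $\{r\le\ep\}\cap\supp f$, and
$|\Delta^jf_\ep|\le C\ep^{\gamma-2j}$ by \eqref{elem}. Therefore
$\Phi(f_\ep)\to0$.
\end{proof}

The case $m=0$, with Lemma \ref{lem-moll}(a), shows that $\D_c$ is always
dense in $\CC_0(X)$ and in $\LL^p$ for $p<\infty$.

\subsection*{B. The exact condition for density}
Put $\|f\|_{m,p}=\sum_{j\le m}\|\Delta^jf\|_p$.

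\begin{pro}\label{pro-dense}
Let $1<p<\infty$ and $m\ge1$. Then $\D_c(\Omega)$ is dense in $\K_c(\Omega)$
for $\|\cdot\|_{m,p}$ if and only if $\gamma^*(\sigma)\ge2m-k/p$ for each
face $\sigma$ of codimension $k\ge2$ that meets $\Omega$. For
$\|\cdot\|_{1,1}$ it is always dense.
\end{pro}

\begin{proof}
\emph{Step 1: sufficiency.} By the Hahn--Banach theorem, a continuous
functional has the form $\Phi$ above, with $\nu_j=u_j\mu$ and
$u_j\in\LL^q$. The set in \eqref{tube} has measure $O(\ep^k)$. If $p>1$,
H\"older's inequality shows that the left side of \eqref{tube} is
$o(\ep^{k/p})$. If $p=m=1$, it is $O(\ep^k)$, and $k>2-\gamma^*(\sigma)$. In
both cases Proposition \ref{pro-remove} applies.

\emph{Step 2: a component that test functions miss.} Suppose that
$\gamma=\gamma^*(\sigma)<2m-k/p$, and take a box $Q\Subset\Omega$ at
$\sigma$. Choose a harmonic $Y=r^\gamma\varphi\ne0$ that is orthogonal on
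$L_\sigma$ to the polynomial harmonics of degree $\gamma$, and hence to all
polynomial harmonics. Fix $\omega\in\CC_c^\infty((-R,R)^{N-k})$ with
integral $1$, and put
$$
\bar f=\int f\,\omega(y)\,dy,\qquad
F_f(r)=\int_{L_\sigma}\bar f(r,\theta)\,\varphi(\theta)\,d\theta .
$$
Let $f\in\D_c(\Omega)$. Then $F_f$ is smooth on $[0,R)$. We claim that it
vanishes to infinite order at $0$.

With $\Lap_C$ the cell-wise Laplacian of the cone, we have
\begin{equation}\label{bar}
\Lap_C^j\bar f=\sum_{i\le j}\binom ji\int\Lap^if\;(-\Delta_y)^{j-i}\omega\,dy .
\end{equation}
So $\bar f$ belongs to $\D$ of the truncated cone. The conditions defining
$\D$ are invariant under dilations. Hence each homogeneous term $P$ of the
cell-wise Taylor series of $\bar f$ at the apex lies in $\D(C_\sigma)$.

Every homogeneous cell-wise polynomial $P\in\D(C_\sigma)$ is a sum of terms
$r^{2i}Y'$, with $Y'$ a polynomial harmonic. Indeed, by induction on the
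degree, $\Lap_CP$ is such a sum. By \eqref{elem}, $\Lap_C(r^{2i+2}Y')$ is a
positive multiple of $r^{2i}Y'$. Subtracting suitable terms $r^{2i+2}Y'$
from $P$ therefore leaves a polynomial harmonic. It follows that
$\int P\varphi\,d\theta=0$, which proves the claim.

\emph{Step 3: a Hardy inequality.} Let
$$
B=\partial_r^2+\frac{k-1}r\,\partial_r-\frac{\gamma(\gamma+k-2)}{r^2}.
$$
Green's formula on the link gives
$B^jF_f=\int\Lap_C^j\bar f\,\varphi\,d\theta$. As $\varphi$ is bounded,
\eqref{bar} bounds the norm of $B^jF_f$ in $\LL^p(r^{k-1}dr)$ by
$C\|f\|_{m,p}$ for $j\le m$. Let $\kappa(r)$ be a cut-off equal to $1$ on
$[0,R/2]$ and to $0$ near $R$. Since $B$ is regular on $[R/2,R]$, the same
bound holds for $B^m(\kappa F_f)$. Now
$$
r^{2m}B^m=\prod_{i=0}^{m-1}(r\partial_r-2i-\gamma)(r\partial_r-2i+\gamma+k-2).
$$
For a smooth $G$ with bounded support that vanishes to infinite order at
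$0$, and real $b,c$, Hardy's inequality reads
$$
|b-c|\,\|r^{-b}G\|_{\LL^p(dr/r)}\le\|r^{-b}(r\partial_r-c)G\|_{\LL^p(dr/r)} .
$$
Choose $b\in(\gamma,2m-k/p)$ different from the $2m$ roots in the product.
Applying the inequality $2m$ times, we get
$$
\|r^{-b}\kappa F_f\|_{\LL^p(dr/r)}
\le C\,\|r^{2m-b}B^m(\kappa F_f)\|_{\LL^p(dr/r)}\le C'\,\|f\|_{m,p}.
$$
By Fatou's lemma, the left side is finite for every $f$ in the closure of
$\D_c(\Omega)$. But take an elementary $f=\chi Y$ with $\chi=1$ near
$\supp\omega\times\{r=0\}$. Then $F_f=\|\varphi\|_2^2\,r^\gamma$ near $0$,
and the left side is infinite.
\end{proof}

\subsection*{C. From codimension two to all codimensions}
For $m=1$ and $p=2$, Proposition \ref{pro-dense} imposes conditions in
codimensions two and three. The first of them implies the second.

\begin{pro}\label{pro-trickle}
If $\lambda_1(\sigma)\ge1$ for all faces of codimension two, then
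$\gamma^*(\sigma)>1$ for all faces of codimension $k\ge2$.
\end{pro}

\begin{proof}
For $f\in\D_c$, the vector field $V=(\nabla^2f)\nabla f-\Delta f\,\nabla f$
has divergence $|\nabla^2f|^2-(\Delta f)^2$ in each cell. Its normal
component on a wall $W$ is
$$
\nabla_W(\partial_{\mathsf n}f)\cdot\nabla_Wf-\partial_{\mathsf n}f\,\Delta_Wf .
$$
By continuity and Kirchhoff's condition, the weighted sum of these
components over the cells at $W$ is $0$. Hence, for Lipschitz $\omega$,
\begin{equation}\label{boch}
\int\omega\,\bigl(|\nabla^2f|^2-(\Delta f)^2\bigr)\,d\mu
=-\int\nabla\omega\cdot V\,d\mu .
\end{equation}
In particular, $\|\nabla^2f\|_2=\|\Delta f\|_2$. So \eqref{boch} extends to
the closure of $\D_c$ for $\|\cdot\|_{1,2}$, when $\omega$ has compact
support.

We argue by induction on $k$. For $k=2$ the eigenvalues are $\gamma^2$, so
no degree lies in $(0,1)$. A harmonic of degree $1$ has
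$\varphi''=-\varphi$ on each edge of the link, so it is linear on each cell.

Let $k\ge3$, let $Q$ be a box at $\sigma$, and let $Y\neq0$ be a harmonic of
degree $\gamma>0$. The set $\Omega=Q\cap\{r>0\}$ meets only faces of smaller
codimension. By the induction hypothesis and Proposition \ref{pro-dense},
\eqref{boch} holds on $\K_c(\Omega)$. Take a non-zero
$\omega=\omega_1(y)\,\omega_2(r)\ge0$, smooth with compact support in
$\Omega$, and $f=\chi Y\in\K_c(\Omega)$ with $\chi=1$ near $\supp\omega$.
Put $I_j=\int_{\{r=1\}}|\nabla^jY|^2\,d\theta$. Homogeneity gives
\begin{equation}\label{euler}
(\nabla^2Y)\,\partial_r=(\gamma-1)\,r^{-1}\,\nabla Y .
\end{equation}
Thus \eqref{boch} becomes
$$
I_2\int\omega_2\,r^{2\gamma+k-5}\,dr
=-(\gamma-1)\,I_1\int\omega_2'\,r^{2\gamma+k-4}\,dr ,
$$
that is, $I_2=(\gamma-1)(2\gamma+k-4)\,I_1$. From \eqref{euler} we also have
$I_2\ge(\gamma-1)^2I_1$. Since $I_1>0$,
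$$
(\gamma-1)(\gamma+k-3)\ge0 ,
$$
and so $\gamma\ge1$. If $\gamma=1$, then $I_2=0$ and $Y$ is linear on each
cell.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-eucl}]
By Lemma \ref{lem-moll}(c) and Proposition \ref{pro-core}, $\K_c$ is a core
for $\Delta^m$ and for $\Delta^{(p)}$. Proposition \ref{pro-dense} then
gives (b) and (c). Sufficiency in (a) follows from (b) and Proposition
\ref{pro-trickle}. Conversely, if $\lambda_1(\sigma)<1$ at a face of
codimension two, then $\gamma^*(\sigma)=\sqrt{\lambda_1(\sigma)}<1$, and the
condition in (b) fails for $m=1$.
\end{proof}

\section{Uniqueness of Brownian motion}\label{BM}

Here $X$ is again a complex of either kind, and $\alpha>0$.

\subsection*{A. Positive solutions}
For positive measures, the estimate \eqref{tube} follows from the equation
itself.

\begin{lem}\label{lem-pos}
Let $\nu\ge0$ be a Radon measure and $\eta$ a signed Radon measure. If
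\begin{equation}\label{res}
\int(\alpha-\Delta)f\,d\nu=\int f\,d\eta
\end{equation}
holds for all $f\in\D_c$, then it holds for all $f\in\K_c$.
\end{lem}

\begin{proof}
For strip complexes this is Proposition \ref{pro-reg}. Otherwise let $K$ be
compact in a box at a face $\sigma$ of codimension $k\ge2$. Take
$0<b<\min\{2,\gamma^*(\sigma)\}$ and $v_\ep=(r^2+\ep^2)^{b/2}$. Then
$$
\Delta v_\ep=b\,(r^2+\ep^2)^{b/2-2}\bigl(k\ep^2+(k+b-2)r^2\bigr)
\ge b^2(r^2+\ep^2)^{b/2-1}.
$$
Let $\omega=\omega_1(y)\,\omega_2(r)\ge0$ be a smooth cut-off in the box,
with $\omega=1$ on $K$ and $\omega_2=1$ near $0$. Then
$\omega v_\ep\in\D_c$. Both $\omega v_\ep$ and
$\Delta(\omega v_\ep)-\omega\Delta v_\ep$ are bounded uniformly in
$\ep\le1$. So \eqref{res} gives $\int\omega\,\Delta v_\ep\,d\nu\le C$. Since
$\nu\ge0$, we get $\nu(K\cap\{r\le\ep\})\le C'\ep^{2-b}$. Now apply
Proposition \ref{pro-remove} with $m=1$.
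\end{proof}

\begin{lem}\label{lem-min}
If in addition $\eta$ is finite and non-negative, then
$\int R_\alpha g\,d\eta\le\int g\,d\nu$ for all $0\le g\in\CC_c(X)$.
\end{lem}

\begin{proof}
Let $\supp g\subset U\Subset X$, and extend $f_U=R^U_\alpha g$ by $0$. It is
bounded and non-negative. The difference $R_\alpha g-f_U$ solves
$\Delta u=\alpha u$ in $U$, and it tends to $0$ in $\LL^2$ as $U\uparrow X$.
By Proposition \ref{pro-weyl}, $f_U$ is continuous in $U$ and
$f_U\to R_\alpha g$ locally uniformly.

From $H^U_s\le H_s$ we get
$$
f_U-e^{-\alpha s}H_sf_U\le\int_0^se^{-\alpha\tau}H^U_\tau g\,d\tau .
$$
Apply $H_t$, divide by $s$ and let $s\to0$. This gives
$(\alpha-\Delta)H_tf_U\le H_tg$, everywhere by continuity. By Lemma
\ref{lem-pos} we may put $f=J_{t,\delta}f_U$ in \eqref{res}. These functions
are supported in a fixed compact set $K\supset U$, and Lemma
\ref{lem-moll}(a) yields
$$
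\int_KH_tf_U\,d\eta\le\int_KH_tg\,d\nu+o(1)\qquad(t\to0).
$$
By (H2) and Fatou's lemma, $\int_Uf_U\,d\eta\le\int g\,d\nu$. Finally, let
$U\uparrow X$.
\end{proof}

\subsection*{B. The martingale problem and Feller extensions}

\begin{proof}[Proof of Theorem \ref{th-BM}]
(a) Let $\eta$ be the law of $Z_0$, restricted to $X$, and define $\nu$ by
$\int g\,d\nu=\mathbb E\int_0^\infty e^{-\alpha t}g(Z_t)\,dt$. For
$f\in\D_c$ and any stopping time $\tau\le\infty$, optional stopping gives
\begin{equation}\label{dynkin}
\mathbb E\int_0^\tau e^{-\alpha t}(\alpha-\Delta)f(Z_t)\,dt
=\mathbb E\bigl[f(Z_0)-e^{-\alpha\tau}f(Z_\tau)\bigr].
\end{equation}
Let $0\le g\in\CC_c(X)$. With $\tau=\infty$, Lemma \ref{lem-min} shows that
$\int R_\alpha g\,d\eta\le\int g\,d\nu$.

For the reverse inequality, let $\tau$ be the exit time from $U\Subset X$.
The identity \eqref{dynkin} has the form \eqref{res}, so it holds on $\K_c$.
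Since the paths are continuous, it involves only the values of $f$ and
$\Delta f$ on $\overline U$. By Lemma \ref{lem-moll}(b) it therefore holds
on $\Dom(\Delta^\infty)$. Take $f=R_\alpha H_sg\ge0$ and drop the last term.
As $U\uparrow X$, the time $\tau$ increases to the hitting time of $\infty$,
and we obtain $\int H_sg\,d\nu\le\int R_\alpha H_sg\,d\eta$. Let $s\to0$,
using (H2) and bounded convergence.

Thus $\int g\,d\nu=\int R_\alpha g\,d\eta$ for every $\alpha$. Inverting the
Laplace transform gives $\mathbb E\,g(Z_t)=\int H_tg\,d\eta$. The shifted
process $(Z_{s+t})_{t\ge0}$, conditioned on an event of positive probability
determined by time $s$, is again a solution. The same formula for that
process is the Markov property with density $h$.

(b) Let $A$ be the generator and $\widetilde R_\alpha$ its resolvent. For
each $\xi$, \eqref{res} holds on $\D_c$ with
$\nu=\widetilde R_\alpha(\xi,\cdot)$ and $\eta=\delta_\xi$. By Lemma
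\ref{lem-pos}, $A$ extends $(\Delta,\K_c)$. By Lemma \ref{lem-min},
$0\le R_\alpha g\le\widetilde R_\alpha g$ for $0\le g\in\CC_c(X)$. So
$R_\alpha$ maps $\CC_c(X)$ into $\CC_0(X)$.

Let $g\in\K_c$. Then $u=R_\alpha g$ lies in
$\CC_0(X)\cap\Dom(\Delta^\infty)$. Suppose that $w=\widetilde R_\alpha g-u$
has maximum $3c>0$, and let $K$ be the compact set $\{w\ge c\}$. Lemma
\ref{lem-moll}(b) gives $f\in\K_c$ with
$$
|f-u|<c\ \text{ on }X,\qquad|(\alpha-\Delta)f-g|<\alpha c\ \text{ on }K .
$$
The function $v=\widetilde R_\alpha g-f\in\Dom(A)$ has a maximum greater
than $2c$, attained at some $\xi\in K$. The positive maximum principle gives
$Av(\xi)\le0$. Therefore
$$
2\alpha c<(\alpha-A)v(\xi)=g(\xi)-(\alpha-\Delta)f(\xi)<\alpha c ,
$$
a contradiction. So $w\le0$, and replacing $g$ by $-g$ gives $w=0$. As
$\K_c$ is dense in $\CC_0(X)$, the resolvents agree, and so do the
semigroups.

(c) By Propositions \ref{pro-reg} and \ref{pro-dense}, $\D_c$ is dense in
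$\K_c$ for the graph norm of $\Delta^{(1)}$. Apply Proposition
\ref{pro-core}.
\end{proof}

\section{Examples}\label{examples}

\subsection*{A. Incomplete strip complexes}
Take $\Gamma^1=\R$ with vertices at the integers, $\phi=e^{2s}$ and
$\psi=1$. Then $X$ is the cone over $M$ without its apex, with radius
$r=e^s$. The solution of $\Lap_\lambda w=w$ that is square integrable for
large $r$ is $r^{(1-n)/2}\mathrm K_b(r)$, where $\mathrm K_b$ is the
modified Bessel function and $b^2=\lambda+(n-1)^2/4$. It is square
integrable near $r=0$ exactly when $b^2<1$.

For $n=2$ this gives $\Lambda=[0,3/4)$. The hyperbolic plane of curvature
$-\kappa$ has spectrum $[\kappa/4,\infty)$. By Theorem \ref{th-iff}, the
Laplacian of the cone over it is essentially self-adjoint if and only if
$\kappa\ge3$. So completeness is not necessary, and the answer is not
determined by the graph operator $\Lap_0$ alone.

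\subsection*{B. Polyhedral manifolds, regular complexes and buildings}
Let $X$ be a complete Euclidean complex with all $\psi_P=1$. If $X$ is a
manifold without boundary, a link in codimension two is a circle of some
length $\ell$, and $\lambda_1=(2\pi/\ell)^2$. So $(\Lap,\D_c)$ is
essentially self-adjoint exactly when all cone angles are at most $2\pi$.
The five squares of the introduction have $\ell=5\pi/2$.

Suppose next that all dihedral angles at $\sigma$ equal $\vartheta$, and let
$0<\gamma<1$. A solution of $\varphi''=-\gamma^2\varphi$ on an edge of
$L_\sigma$ is determined by its end values. Kirchhoff's condition then says
that the vertex values form an eigenfunction of simple random walk with
eigenvalue $\cos\gamma\vartheta$; see {\sc von Below}~\cite{vB}. Hence
$\lambda_1(\sigma)\ge1$ if and only if the second largest eigenvalue of that
walk is at most $\cos\vartheta$. The bound is $0$ for cubes and $1/N$ for
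regular simplices. The latter is the threshold in Garland's vanishing
theorem \cite{Ga}, \cite{Op}.

In a thick, locally finite Euclidean building, such a link is a generalized
$d$-gon of some order $(s,t)$, with $d\in\{2,3,4,6\}$ and
$\vartheta=\pi/d$. By {\sc Feit and Higman}~\cite{FH}, the square of the
second eigenvalue is $A/\bigl((s+1)(t+1)\bigr)$, where $A$ equals,
respectively,
$$
0,\qquad s\ \ (=t),\qquad s+t,\qquad s+t+\sqrt{st}.
$$
Since $s+t\le st+1$ and $2\sqrt{st}\le st+1$, this is at most
$\cos^2(\pi/d)$ in each case. Thus $(\Lap,\D_c)$ is essentially self-adjoint
on every such building.

\subsection*{C. Curved cells with corners}
Theorem \ref{th-eucl}(a) is false for general Riemannian cells. Give
$X=[0,1]^2\times(\R/\mathbb Z)$ the metric in which
$$
X_1=\partial_x,\qquad X_2=\partial_y-x\,\partial_z,\qquad X_3=\partial_z
$$
are orthonormal. Dividing the circle makes $X$ a compact complex of cubes.
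Its tangent cones are $\R^3$, half-spaces and right-angled wedges, so the
condition on links holds.

Kirchhoff's condition gives $X_1f=0$ on $\{x=0\}$ and $X_2f=0$ on
$\{y=0\}$. Each of these fields is tangent to the other wall. Hence
$\partial_zf=-[X_1,X_2]f=0$ on the circle $x=y=0$, and every test function
is constant on that circle. On the other hand, (H1) and (H2) hold with
$N=3$. So $\Dom(\Delta)$ embeds continuously in $\CC(X)$ by \eqref{sob},
with dense image. Therefore $\D_c$ is not a core.

\end{document}
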